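\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\CC{\mathbf{C}}
\def\RR{\mathbf{R}}
\def\ZZ{\mathbf{Z}}
\def\OO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\fS{\mathfrak{S}}
\def\tG{\widetilde{G}}
\def\rk{\operatorname{rk}}
\def\cl{\operatorname{cl}}
\def\Gr{\operatorname{Gr}}

\title[Dilworth truncation and Schubert positivity]{The diagonal Dilworth
truncation and $K$-theoretic Schubert positivity for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

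\begin{abstract}
Berget and Fink conjectured that the $K$-class of a matroid in the
Grassmannian has a Schubert expansion with alternating signs. For a class
of matroids that includes all connected supersolvable ones, we express every
coefficient through Chern numbers of the flag formed by the matroid and its
diagonal Dilworth truncation. We deduce the conjecture for the members of this
class having rank $r$ and more than $r(r-1)$ elements, and for all but
finitely many connected matroids of rank four. For round matroids we obtain
the sign of every coefficient whose partition has a full first row. We do not
prove the conjecture in general.
\end{abstract}

\maketitle

\section{Introduction}
A matroid $M$ of rank $r$ on $E=[n]$ has a class $y(M)$ in the Grothendieck
group of the Grassmannian $\Gr(r,n)$ \cite{speyer,FS}. If a point of
$\Gr(r,n)$ realizes $M$, then $y(M)$ is the class of the structure sheaf of
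its torus orbit closure. Write
\[
  y(M)=\sum_\lambda c_\lambda(M)\,[\OO_{\Omega_\lambda}],
\]
where $\lambda$ runs over the partitions in an $r\times(n-r)$ rectangle and
the Schubert variety $\Omega_\lambda$ has dimension $|\lambda|$. For matroids
realizable over $\CC$, a theorem of Brion \cite[Theorem~1]{brion} says that
these coefficients alternate in sign. Berget and Fink predicted that
realizability is not needed. The non-equivariant form of their conjecture,
for connected matroids, is the following.

\begin{conjecture}[{\cite[Section~9]{BF22}}]\label{conj}
If $M$ is connected, then $(-1)^{n-1-|\lambda|}c_\lambda(M)\geq0$ for all
$\lambda$.
\end{conjecture}

Two kinds of positivity for $y(M)$ are known for every matroid. The first
concerns Speyer's $g$-polynomial, which is a linear function of $y(M)$.
Berget and Fink \cite{BF24} proved that its coefficient $\omega(M)$ is
non-negative using their external activity complex, and Wang \cite{wang}
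treated all of its coefficients. The second is the case $|\lambda|=n-1$ of
Conjecture~\ref{conj}, which Larson and Stapledon \cite{LS} obtained from the
Hodge--Riemann relations. The first kind reaches below the top dimension, but
only for particular linear functions. The second treats every shape, but only
in the Chow ring.

In this paper we bring Hodge theory to bear on the coefficients below the top
dimension. The link is the diagonal Dilworth truncation of \cite{BF24}. Our
results are partial: they give the sign of $c_\lambda(M)$ in every dimension,
but under hypotheses on $M$ or $\lambda$, and Conjecture~\ref{conj} remains
open.

\subsection{Rigid flats and our main results}
Assume that $n\geq2$ and that $M$ is loopless. The \emph{diagonal Dilworth
truncation} $D=D(M,M)$ is the matroid on $E$ with rank function
\begin{equation}\label{eq:D}
  \rk_D(S)=\min_{S=A_1\sqcup\dots\sqcup A_\ell}\ \sum_{i=1}^\ell
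  \bigl(2\rk_M(A_i)-1\bigr),
\end{equation}
where the $A_i$ are nonempty. Call a nonempty set $S$ \emph{rigid} if
$\rk_D(S)=2\rk_M(S)-1$. In the language of \cite{BF24}, this says that
$D(M|S,M|S)$ has expected rank. For a graphic matroid it is Laman's condition
for generic rigidity in the plane. A flat $F$ is \emph{connected} if it is
nonempty and $M|F$ is connected. We say that $M$ \emph{has rigid flats} if
every connected flat is rigid. Every loopless supersolvable matroid has rigid
flats (Proposition~\ref{prop:super}).

Let $\cS_M$ be the tautological subbundle class of $M$ on the permutohedral
variety $X_E$ \cite{BEST}. Let
\begin{equation}\label{eq:G}
  \tG_\lambda(x_1,\dots,x_r)=
  \frac{\det\bigl(x_i^{\lambda_j+r-j}(1+x_i)^{j-1}\bigr)_{i,j=1}^r}
       {\prod_{i<j}(x_i-x_j)}
\end{equation}
be the Grothendieck polynomial of $\lambda$ with its signs removed. We write
$\tG_\lambda(\cS_M^\vee)$ for its value on the Chern roots of $\cS_M^\vee$.

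\begin{Atheorem}\label{thm:A}
Let $M$ be a connected matroid with rigid flats. Then for every $\lambda$,
\[
  (-1)^{n-1-|\lambda|}c_\lambda(M)=\sum_J\int_{X_J}
  \tG_\lambda(\cS^\vee_{M|J})\,
  \frac{c(\cS^\vee_{D|J})}{c(\cS^\vee_{M|J})}.
\]
The sum is over the spanning sets $J$ of $M$ for which $E\setminus J$ consists
of coloops of $D$.
\end{Atheorem}

If $D$ has no coloops there is a single term. In that case the whole
$K$-class of $M$ is determined by the Chow class of the flag matroid $(M,D)$.
We will show that the integrand is a non-negative combination of Schubert
polynomials once $\lambda_1\geq r-1$. Li's extension \cite{li} of the
Larson--Stapledon theorem to flag matroids then gives the following.

\begin{Atheorem}\label{thm:B}
Let $M$ be a connected matroid of rank $r$ with rigid flats.
\begin{enumerate}
\item If $\lambda_1\geq r-1$, then $(-1)^{n-1-|\lambda|}c_\lambda(M)\geq0$.
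\item If $n>r(r-1)$, then Conjecture~\ref{conj} holds for $M$.
\end{enumerate}
\end{Atheorem}

Flats that are not rigid add correction terms to Theorem~\ref{thm:A}. In rank
four these terms involve only minors that are realizable over $\CC$, where
Kawamata--Viehweg vanishing is available. This removes the hypothesis on
flats.

\begin{Atheorem}\label{thm:C}
Let $M$ be any connected matroid of rank $4$. If $\lambda_1\geq3$ or
$n\geq13$, then $(-1)^{n-1-|\lambda|}c_\lambda(M)\geq0$.
\end{Atheorem}

The isomorphism $\Gr(r,n)\cong\Gr(n-r,n)$ gives
$c_\lambda(M)=c_{\lambda'}(M^\perp)$, where $\lambda'$ is the transpose of
$\lambda$. So each theorem has a dual. In particular, Conjecture~\ref{conj}
holds for all but finitely many connected matroids of rank four or corank
four.

\subsection{Round matroids}
Our last result uses the inequality $\omega\geq0$ of \cite{BF24} as an input.
A loopless matroid $M$ is \emph{round} if $M/F$ is connected for every proper
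flat $F$.

\begin{Atheorem}\label{thm:D}
If $M$ is round and $\lambda_1=n-r$, then
$(-1)^{n-1-|\lambda|}c_\lambda(M)\geq0$.
\end{Atheorem}

\subsection{Relation to previous work}
The Hodge theory we use is that of Larson--Partida \cite{LP},
Larson--Stapledon \cite{LS} and Li \cite{li}; we quote it as
Theorem~\ref{thm:chow}. Our passage from Euler characteristics to intersection
numbers is the exceptional isomorphism of Berget, Eur, Spink and Tseng
\cite{BEST}. Its polyhedral counterpart is Postnikov's count of lattice points
in trimmed generalized permutohedra \cite{postnikov}. Applied directly to
$c_\lambda(M)$, this isomorphism yields an alternating sum. The purpose of
Theorem~\ref{thm:A} is to remove the alternation.

Dilworth truncations also govern the Euler characteristics of line bundles on
matroids, as in the work of Eur and Larson \cite{EL} and of Eur, Fink and
Larson \cite{EFL}. The hypothesis of Theorem~\ref{thm:D} is the one under
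which Fink, Shaw and Speyer \cite{FSS} deduce the positivity of the
$g$-polynomial from that of $\omega$. The idea of using $\omega$ of
contractions in this way is theirs.

\subsection{Organization}
Sections~\ref{sec:comb} and~\ref{sec:int} contain background. In
Section~\ref{sec:lattice} we compare two sets of lattice points and prove
Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in
Section~\ref{sec:schubert}, and Theorems~\ref{thm:C} and~\ref{thm:D} in
Section~\ref{sec:last}.

\section{Combinatorial background}\label{sec:comb}

\subsection{Matroids and rigid sets}
We write $\rk$ for $\rk_M$, and call flats of rank one and two \emph{points}
and \emph{lines}. For an ordering $w=(w(1),\dots,w(n))$ of $E$, let $B_w(M)$
be the lexicographically first basis of $M$. By \cite[Section~4]{BF24},
formula \eqref{eq:D} defines a matroid, the construction commutes with
restrictions and direct sums, and every circuit $C$ of $D$ has $|C|=2\rk(C)$.

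\begin{lemma}\label{lem:quotient}
The matroid $M$ is a quotient of $D$. In particular
$B_w(M)\subseteq B_w(D)$ for all $w$.
\end{lemma}
\begin{proof}
We must show that each circuit $C$ of $D$ is a union of circuits of $M$. If
$j$ were a coloop of $M|C$, the nonempty set $C\setminus j$ would have
$2\rk(C\setminus j)+1$ elements. It would then be dependent in $D$, which is
impossible.
\end{proof}

\begin{lemma}\label{lem:union}
The union of two intersecting rigid sets $S,S'$ is rigid.
\end{lemma}
\begin{proof}
Put $f=2\rk-1$, a submodular function. Take a partition of $S\cup S'$, and let
$A_1,\dots,A_p$ be the parts that meet $S$. Adjoining them to $S$ one at a
time, and then using the rigidity of $S$, we get
\[
  f(S)+\sum_{i=1}^p f(A_i)\geq
  f\Bigl(\bigcup_{i=1}^pA_i\Bigr)+\sum_{i=1}^pf(A_i\cap S)
  \geq f\Bigl(\bigcup_{i=1}^pA_i\Bigr)+f(S).
\]
So merging $A_1,\dots,A_p$ does not increase the sum in \eqref{eq:D}. Doing
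the same for $S'$ leaves a single part.
\end{proof}

\begin{proposition}\label{prop:super}
A loopless supersolvable matroid has rigid flats.
\end{proposition}
\begin{proof}
Any two elements of a connected flat lie in a circuit within it. By
Lemma~\ref{lem:union}, it suffices to show that each circuit $C$ lies in a
rigid subset of $\cl(C)$.

Let $\emptyset=F_0\subset\dots\subset F_r=E$ be a chain of modular flats. The
\emph{height} of $e\in E$ is the least $i$ with $e\in F_i$. We use induction
on the sum of the heights of the elements of $C$. Circuits of size at most $3$
are rigid, so let $|C|\geq4$. The greatest height $i$ on $C$ is attained by
two elements $a$ and $b$, because $F_{i-1}$ is a flat. By modularity
$\cl\{a,b\}$ contains some $e\in F_{i-1}$. Then $\{a,b,e\}$ is a circuit, and
so $e\notin C$.

Let $C'$ be the fundamental circuit of $e$ with respect to $C\setminus a$.
Eliminating $e$ from $C'$ and $\{a,b,e\}$ shows that
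$C\subseteq C'\cup\{a,b\}$. The height sum of $C'$ is smaller than that of
$C$, so $C'$ lies in a rigid subset of $\cl(C)$. The union of this subset with
$\{a,b,e\}$ is rigid and contains $C$.
\end{proof}

\subsection{Schubert polynomials}\label{ssec:schubert}
Let $\fS_u$ be the Schubert polynomial of $u\in S_\infty$, and let
$\partial_i$ be the $i$th divided difference. A polynomial is \emph{Schubert
positive} if it is a non-negative combination of the $\fS_u$. We use these
standard facts \cite{manivel}.
\begin{enumerate}
\item Schubert positivity is preserved by products and by each $\partial_i$.
\item The elementary symmetric polynomials $e_m(x_1,\dots,x_k)$ are Schubert
polynomials, as are the monomials with weakly decreasing exponents.
\item The $\fS_u$ with $u\in S_{c+1}$ are obtained from
$x_1^cx_2^{c-1}\cdots x_c$ by divided differences. They form a basis of the
span of the divisors of this monomial.
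\item If $\partial_iR=0$, then no $u$ in the Schubert expansion of $R$ has a
descent at $i$.
\end{enumerate}

\section{Intersection theory}\label{sec:int}

\subsection{Localization on the permutohedral variety}
We follow the conventions of \cite{BEST,BF24}. An equivariant $K$-class $\xi$
on $X_E$ is given by Laurent polynomials $\xi_w$ in $T_1,\dots,T_n$, one for
each ordering $w$. Its equivariant Euler characteristic is the Laurent
polynomial
\begin{equation}\label{eq:chi}
  \chi^T(\xi)=\sum_w\frac{\xi_w}{\prod_{i=1}^{n-1}(1-T_{w(i+1)}/T_{w(i)})},
\end{equation}
and $\chi(\xi)$ is its value at $T_1=\dots=T_n=1$. We add a subscript to
$\chi$ when the ground set is not $E$. Write $T^B=\prod_{j\in B}T_j$. We will
use the classes
\[
  [\cS_M^\vee]_w=\sum_{j\in B_w(M)}T_j,\qquad (L_M)_w=T^{B_w(M)},\qquad
  \theta_w=T_{w(n)},\qquad \kappa_w=\frac{T_{w(n)}}{T_{w(1)}}.
\]
The last is the canonical class. Inverting the variables in \eqref{eq:chi}
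gives Serre duality, $\chi(\xi)=(-1)^{n-1}\chi(\kappa\,\xi^\vee)$.

Likewise, a Chow class $f$ is represented by polynomials or power series $f_w$
in $t_1,\dots,t_n$, and $\int_{X_E}f$ is the value at $t=0$ of
\[
  \sum_w\frac{f_w}{\prod_{i=1}^{n-1}(t_{w(i)}-t_{w(i+1)})}.
\]
The Chern roots of $\cS_M^\vee$ at $w$ are the $t_j$ with $j\in B_w(M)$. Under
the substitution $T_j=1+t_j$ we have
$1-T_{w(i+1)}/T_{w(i)}=(t_{w(i)}-t_{w(i+1)})/T_{w(i)}$. This proves the
following form of \cite[Theorem~D]{BEST}:
\begin{equation}\label{eq:exc}
  \chi(\theta\,\xi)=\int_{X_E}\xi\big|_{T_j=1+t_j}.
\end{equation}

\subsection{Lattice points}
For $x\in\RR^E$ put $x(S)=\sum_{i\in S}x_i$. Let $f$ be an integer-valued
submodular function on $2^E$ with $f(\emptyset)=0$. Its base polytope is
\[
  P(f)=\{x: x(E)=f(E),\ x(S)\leq f(S)\text{ for all }S\}.
\]
Let $L_f$ be the class with $(L_f)_w=T^{v_w}$, where $v_w$ is the vector whose
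sum over each initial segment $S$ of $w$ is $f(S)$. Thus $L_M=L_{\rk}$, and
$P(M)=P(\rk)$ has dimension $n-1$ when $M$ is connected. Define
\begin{align*}
  P^\circ(f)&=\{x\in\ZZ^E:x(E)=f(E),\ x(S)\leq f(S)-1
     \text{ for }\emptyset\neq S\neq E\},\\
  P^+(f)&=\{x\in\ZZ^E:x(E)=f(E)+1,\ x(S)\leq f(S)\text{ for }S\neq E\}.
\end{align*}

\begin{lemma}\label{lem:brion}
We have $\chi^T(\theta L_f)=\sum_{x\in P^+(f)}T^x$. If $\dim P(f)=n-1$, then
$\chi^T(\kappa L_f)=\sum_{x\in P^\circ(f)}T^x$.
\end{lemma}
\begin{proof}
Let $g$ be a rational submodular function with $g(\emptyset)=0$ and
$g(E)\in\ZZ$. Let $C_w$ be the cone in the hyperplane $x(E)=g(E)$ cut out by
$x(S)\leq g(S)$ for the initial segments $S$ of $w$. By Brion's theorem
\cite{brion88}, applied with the braid fan refining the normal fan of $P(g)$,
the lattice point generating function of $P(g)$ is the sum of those of the
$C_w$. The generating function of $C_w$ is
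$T^v/\prod_i(1-T_{w(i+1)}/T_{w(i)})$, where $v$ has sum $\lfloor g(S)\rfloor$
over each initial segment $S$.

For the first formula take $g(S)=f(S)+|S|/n$. For the second take
$g(S)=(1-\varepsilon)f(S)+\varepsilon p(S)$, where $p$ is a rational point in
the relative interior of $P(f)$ and $\varepsilon>0$ is small and rational.
\end{proof}

\subsection{Schubert coefficients}
The class $y(M)$ is characterized by
$\chi(\Gr(r,n),y(M)\,\varphi(\cS^\vee))=\chi(\varphi(\cS_M^\vee))$ for all
symmetric Laurent polynomials $\varphi$, where $\cS$ is the universal
subbundle \cite[Section~10]{BEST}. Let $\gamma_\lambda(M)$ be the $K$-class on
$X_E$ with
\[
  \gamma_\lambda(M)_w=\tG_\lambda\bigl(T_j-1:j\in B_w(M)\bigr).
\]

\begin{proposition}\label{prop:coefficient}
We have $(-1)^{n-1-|\lambda|}c_\lambda(M)=\chi(\kappa L_M\gamma_\lambda(M))$.
\end{proposition}
\begin{proof}
Let $\Omega^\lambda$ be the opposite Schubert variety, of codimension
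$|\lambda|$. The classes $[\OO_{\Omega^\lambda}(-1)]$ form the basis dual to
the $[\OO_{\Omega_\lambda}]$ under the Euler pairing \cite[Section~8]{buch}.
In terms of the $K$-theoretic roots $T_j$ of $\cS^\vee$,
\begin{equation}\label{eq:schubertclass}
  [\OO_{\Omega^\lambda}]=(-1)^{|\lambda|}\,\tG_\lambda(T_1^{-1}-1,\dots,T_r^{-1}-1)
\end{equation}
by \cite{buch} and the bialternant formula in \cite{IN}. Hence
$c_\lambda(M)=(-1)^{|\lambda|}\chi(L_M^{-1}\gamma_\lambda(M)^\vee)$. Now apply
Serre duality.
\end{proof}

\subsection{Positivity in the Chow ring}
The next theorem is our Hodge-theoretic input. Part (1) is due to Larson and
Stapledon \cite{LS}, building on \cite{LP}. Part (2) is due to Li
\cite[Proposition~8.4]{li}.

\begin{theorem}\label{thm:chow}
Let $M$ be any matroid of rank $r$ on $E$.
\begin{enumerate}
\item For every partition $\nu$ we have $\int_{X_E}s_\nu(\cS_M^\vee)\geq0$.
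\item Suppose that $M$ is a quotient of a matroid $N$ of rank $s$. At each
$w$, let $x_1,\dots,x_r$ be the $t_j$ with $j\in B_w(M)$, and let
$x_{r+1},\dots,x_s$ be the $t_j$ with $j\in B_w(N)\setminus B_w(M)$. If the
descents of $u$ lie in $\{r,s\}$, then $\int_{X_E}\fS_u(x_1,\dots,x_s)\geq0$.
\end{enumerate}
\end{theorem}

The integrals in (2) are the Schubert coefficients of the $(n-1)$-dimensional
Chow class of the flag matroid $(M,N)$, which is the form in which the result
appears in \cite{li}. They are zero if $u\notin S_n$, or if $P(M)+P(N)$ has
dimension less than $n-1$.

\section{Lattice points and the diagonal Dilworth truncation}\label{sec:lattice}
Proposition~\ref{prop:coefficient} involves $\kappa$, whereas \eqref{eq:exc}
requires $\theta$. We will see that $\kappa L_M^2$ can be exchanged for
$\theta L_D$, provided that the other factor is a function of $\cS_M^\vee$.

Throughout this section $M$ is connected and $E$ is rigid, so that
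$\rk_D(E)=2r-1$. For an integer $m\geq0$ put $f_m=m\rk+\rk_D$, and define
\begin{align*}
  I_m&=P^\circ\bigl((m+2)\rk\bigr),\\
  A_m&=\{x\in\ZZ_{\geq1}^E:x(E)=(m+2)r,\ x(S)\leq f_m(S)
        \text{ whenever }\rk(S)<r\}.
\end{align*}
Every $x\in I_m$ has $x_i\geq1$ for all $i$, by the inequality for
$E\setminus i$. Let $\mathcal J$ be the collection of spanning sets of $M$
whose complement consists of coloops of $D$.

\begin{lemma}\label{lem:AI}
The set $A_m$ consists of those $x\in I_m$ such that $x(F)\leq f_m(F)$ for
every connected flat $F$ that is not rigid.
\end{lemma}
\begin{proof}
Let $x\in A_m$ and $\emptyset\neq S\neq E$. If $S$ does not span $M$, then
$x(S)\leq(m+2)\rk(S)-1$ because $\rk_D(S)\leq2\rk(S)-1$. If $S$ spans, the
same bound holds because the coordinates of $x$ are positive. So $x\in I_m$.
The inequalities for flats that are not rigid hold since these flats are
proper.

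Conversely, let $x\in I_m$ satisfy those inequalities. Then $x(F)\leq f_m(F)$
for every proper connected flat $F$, since for rigid $F$ this is one of the
inequalities defining $I_m$. The components of a flat are flats, and $f_m$ is
additive over them. So the inequality holds for all proper flats. Finally, if
$\rk(S)<r$ and $F=\cl(S)$, then
\[
  x(S)\leq x(F)-|F\setminus S|\leq m\rk(S)+\rk_D(F)-|F\setminus S|\leq f_m(S).
  \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:A}
We have
\[
  \sum_{x\in A_m}T^x=\sum_{J\in\mathcal J}T^{E\setminus J}\,
  \chi_J^T\bigl(\theta\,L_{D|J}\,L_{M|J}^m\bigr).
\]
\end{lemma}
\begin{proof}
Let $C$ be the set of coloops of $D$. For $J\supseteq E\setminus C$, let
$A_m^J$ consist of the $x\in A_m$ with $x_i=1$ for $i\notin J$ and $x_i\geq2$
for $i\in J\cap C$. These sets partition $A_m$. Since
$\rk_D(J)=2r-1-|E\setminus J|$, every $x\in A_m^J$ has
\[
  x(J)=mr+\rk_D(J)+1>f_m(J).
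\]
So $A_m^J$ is empty unless $J\in\mathcal J$. For $J\in\mathcal J$ we claim
that restriction to $J$ is a bijection from $A_m^J$ to $P^+(f_m|_J)$. Given
this, Lemma~\ref{lem:brion} finishes the proof.

Let $x\in A_m^J$, so that $x(J)=f_m(J)+1$. We must check that
$x(S)\leq f_m(S)$ for each spanning set $S\subsetneq J$. Choose
$i\in J\setminus S$. We have $x_i\geq1+\rk_D(J)-\rk_D(J\setminus i)$, because
the coloops of $D|J$ are the elements of $J\cap C$. Therefore
$x(J\setminus i)\leq mr+\rk_D(J\setminus i)$. Removing a further element
lowers the left side by at least $1$ and the right side by at most $1$. This
gives $x(S)\leq f_m(S)$.

Conversely, extend a point of $P^+(f_m|_J)$ to $x\in\ZZ^E$ by putting $x_i=1$
for $i\notin J$. Then $x(E)=(m+2)r$. The inequality for $J\setminus i$ gives
$x_i\geq1$ for $i\in J$, and $x_i\geq2$ for $i\in J\cap C$. If $\rk(S)<r$,
then $S\cap J\neq J$, and so
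\[
  x(S)\leq f_m(S\cap J)+|S\setminus J|\leq f_m(S),
\]
because $S\setminus J\subseteq C$. Thus $x\in A_m^J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $M$ has rigid flats, then $A_m=I_m$ by Lemma~\ref{lem:AI}.
Lemmas~\ref{lem:brion} and~\ref{lem:A} give, for all $m\geq0$,
\begin{equation}\label{eq:allm}
  \chi^T(\kappa L_M^{m+2})=\sum_{J\in\mathcal J}T^{E\setminus J}\,
  \chi_J^T\bigl(\theta\,L_{D|J}\,L_{M|J}^m\bigr).
\end{equation}
Expand both sides by \eqref{eq:chi}. Bases of $M|J$ are bases of $M$, so each
side has the form $\sum_BH_B\cdot(T^B)^m$. Here $B$ runs over the bases of
$M$, and the rational functions $H_B$ do not depend on $m$. The monomials
$T^B$ are distinct, so by the Vandermonde determinant the two sides have the
same $H_B$.

Multiply $H_B$ by $(T^B)^{-1}\tG_\lambda(T_j-1:j\in B)$ and sum over $B$. On
setting $T=1$ we obtain
\[
  \chi(\kappa L_M\gamma_\lambda(M))=\sum_{J\in\mathcal J}
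  \chi_J\bigl(\theta\,L_{D|J}\,L_{M|J}^{-1}\,\gamma_\lambda(M|J)\bigr).
\]
Apply Proposition~\ref{prop:coefficient} on the left and \eqref{eq:exc} on the
right.
\end{proof}

\section{Schubert positivity}\label{sec:schubert}
For $s\geq r\geq1$ and a partition $\lambda$ with at most $r$ parts, put
\[
  \Pi_{\lambda,r,s}=\tG_\lambda(x_1,\dots,x_r)\prod_{i=r+1}^s(1+x_i).
\]
By Lemma~\ref{lem:quotient}, the integrands in Theorem~\ref{thm:A} have this
form. It is clear from \eqref{eq:G} that $\tG_\lambda$ has degree at most
$\lambda_1$ in each variable. The case $s=r$ of the next proposition is the
Schur positivity of $\tG_\lambda$, due to Lenart \cite{lenart}.

\begin{proposition}\label{prop:positive}
If $\lambda_1\geq s-r$, then $\Pi_{\lambda,r,s}$ is Schubert positive.
\end{proposition}
\begin{proof}
Let $\mu=(\lambda_2,\dots,\lambda_r)$ and $c=\lambda_1+r-1$, and put
\[
  R(x_1,\dots,x_{s-1})=\tG_\mu(x_1,\dots,x_{r-1})\prod_{i=1}^{s-1}(1+x_i).
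\]
The first factor is $1$ if $r=1$, and is otherwise Schubert positive by
induction on $r$. So $R$ is Schubert positive, by facts (1) and (2) of
Section~\ref{ssec:schubert}.

For $i\leq r-1$ the degree of $R$ in $x_i$ is at most $\lambda_2+1$, and for
$r\leq i\leq s-1$ it is $1$. In both cases it is at most
$\lambda_1+r-i=c+1-i$; the second case uses $\lambda_1\geq s-r$. By fact (3),
$R=\sum_{u\in S_{c+1}}a_u\fS_u$ with $a_u\geq0$.

For $u\in S_{c+1}$, the polynomial $x_1^c\,\fS_u(x_2,x_3,\dots)$ is obtained
from the monomial $x_1^cx_2^cx_3^{c-1}\cdots x_{c+1}$ by operators
$\partial_i$ with $i\geq2$. This monomial has weakly decreasing exponents. It
follows that $x_1^cR(x_2,\dots,x_s)$ is Schubert positive.

Finally, expanding the determinant in \eqref{eq:G} along its first column
gives
\[
  \tG_\lambda(x_1,\dots,x_r)=\sum_{i=1}^rx_i^c\,
  \tG_\mu(x_1,\dots,\widehat{x_i},\dots,x_r)
  \prod_{j\leq r,\ j\neq i}\frac{1+x_j}{x_i-x_j}.
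\]
Since $x_1^cR(x_2,\dots,x_s)$ is symmetric in $x_2,\dots,x_r$, this says that
\[
  \Pi_{\lambda,r,s}=\partial_{r-1}\cdots\partial_1
  \bigl(x_1^cR(x_2,\dots,x_s)\bigr).
\]
The right side is Schubert positive by fact (1).
\end{proof}

\begin{proposition}\label{prop:sum}
Let $M$ be a connected matroid for which $E$ is rigid. If $\lambda_1\geq r-1$
or $n>r(r-1)$, then every term of the sum in Theorem~\ref{thm:A} is
non-negative.
\end{proposition}
\begin{proof}
The term indexed by $J$ is the integral of $\Pi_{\lambda,r,s}$ for the pair
$(M|J,D|J)$, where $s=2r-1-(n-|J|)$.

Suppose that $\lambda_1\geq r-1$. Then $\Pi_{\lambda,r,s}$ is Schubert positive
by Proposition~\ref{prop:positive}. By fact (4), the permutations in its
expansion have their descents in $\{r,s\}$. So Theorem~\ref{thm:chow}(2)
applies.

Suppose instead that $\lambda_1\leq r-2$ and $n>r(r-1)$. Then
\[
  \deg\Pi_{\lambda,r,s}\leq r(r-2)+s-r=r(r-1)-n+|J|-1<\dim X_J,
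\]
so the integral is zero.
\end{proof}

Theorem~\ref{thm:B} follows from Theorem~\ref{thm:A} and
Proposition~\ref{prop:sum}.

\begin{example}
For $M=U_{2,4}$ we have $D=U_{3,4}$. The orbit closure is a quadric section of
$\Gr(2,4)$, so
\[
  y(M)=2[\OO_{\Omega_{21}}]-[\OO_{\Omega_2}]-[\OO_{\Omega_{11}}]
  +[\OO_{\Omega_1}].
\]
For $\lambda=21,\,2,\,11,\,1$, the cubic parts of $\Pi_{\lambda,2,3}$ are
$\fS_{2413}$, $\fS_{1432}$, $\fS_{2341}$ and $\fS_{2341}$. Thus each
coefficient of $y(M)$ is, up to sign, a single Schubert coefficient of the
Chow class of $(U_{2,4},U_{3,4})$.
\end{example}

\begin{remark}
The bound on $\lambda_1$ in Proposition~\ref{prop:positive} cannot be dropped.
The cubic part of $\Pi_{11,2,4}$ is $x_1x_2(x_3+x_4)$, which is not Schubert
positive. This is why our method does not reach partitions with a short first
row when $n\leq r(r-1)$.
\end{remark}

\section{Rank four and round matroids}\label{sec:last}

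\subsection{Matroids of rank four}
The correction terms will be handled by the following variant of Brion's
argument.

\begin{lemma}\label{lem:KV}
Let $X$ be a smooth projective complex toric variety, $\phi:X\to\Gr(r,n)$ a
morphism, and $N$ the line bundle of a lattice polytope of dimension $\dim X$.
Let $\gamma_\lambda$ be the class $\tG_\lambda(T_1-1,\dots,T_r-1)$ on
$\Gr(r,n)$. Then $\chi(X,\omega_X\cdot N\cdot\phi^*\gamma_\lambda)\geq0$.
\end{lemma}
\begin{proof}
Schubert varieties are Cohen--Macaulay, so dualizing
\eqref{eq:schubertclass} gives
$\gamma_\lambda=[\omega_{\Omega^\lambda}\otimes\omega_{\Gr}^{-1}]$. Let $Z$ be
the preimage under $\phi$ of a general translate of $\Omega^\lambda$. By
generic transversality, as in \cite{brion}, $Z$ is empty or has pure
codimension $|\lambda|$ and rational singularities, and
$[\omega_Z]=\omega_X\cdot\phi^*\gamma_\lambda$. Kleiman's theorem, applied to
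the boundary divisors of $X$, shows that each component of $Z$ meets the open
torus. So $N$ is nef and big on each component. By Kawamata--Viehweg
vanishing, the Euler characteristic equals $\dim H^0(Z,\omega_Z\otimes N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that a connected flat $F$ is not rigid. Then it has a partition into
at least two parts $A_i$ with
\begin{equation}\label{eq:nonrigid}
  \sum_i\bigl(2\rk(A_i)-1\bigr)\leq2\rk(F)-2
  \qquad\text{and}\qquad\sum_i\rk(A_i)\geq\rk(F)+1.
\end{equation}
This is impossible for $\rk(F)\leq2$. For $\rk(F)=3$ it forces four parts of
rank one. Then $M|F$ simplifies to $U_{3,4}$ and $\rk_D(F)=4$. We call such a
flat a \emph{quadrilateral}.

\emph{Case 1: $E$ is not rigid.} By \eqref{eq:nonrigid}, $E$ is covered by six
points, or by a line and three points. In the first situation the
simplification of $M$ has corank at most $2$. In the second, connectivity
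forces the three points to be in series in the simplification, which is
therefore a series extension of a matroid of rank $2$. Either way $M$ is
realizable over $\CC$. Its orbit closure is a normal toric variety
\cite{white}, so it has rational singularities, and \cite[Theorem~1]{brion}
gives the result.

\emph{Case 2: $E$ is rigid.} Now $E$ is not covered by six points, nor by a
line and three points. For a quadrilateral $F$, a point $x\in I_m$ has
$x(F)\leq3m+5$, while $f_m(F)=3m+4$. By Lemma~\ref{lem:AI}, the complement of
$A_m$ in $I_m$ is the union of the sets
\[
  Q_m(F)=\{x\in I_m:x(F)=3m+5\}.
\]

These sets are disjoint. Indeed, let $F\neq F'$ be quadrilaterals and let
$x\in I_m$. The flat $F\cap F'$ is a union of at most two points, so
$x(F\cap F')\leq2m+2$. Also $x(F\cup F')\leq4m+8$. If $x(F)+x(F')=6m+10$, then
both bounds are attained. So $F\cap F'$ has two points and $F\cup F'=E$, and
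$E$ is covered by six points, a contradiction.

Fix a quadrilateral $F$. For $S\subseteq F$ put
$g_m(S)=(m+1)\rk(S)+\min(\rk(S),2)$. We claim that
\begin{equation}\label{eq:layer}
  Q_m(F)=P^\circ(g_m)\times
  \{x\in\ZZ_{\geq1}^{E\setminus F}:x(E\setminus F)=m+3\}.
\end{equation}
The inclusion $\subseteq$ is immediate. Let $x$ lie in the right side. Its
coordinates are positive, so it suffices to check that
$x(G)\leq(m+2)\rk(G)-1$ for nonempty proper flats $G$. This is clear if
$G\subseteq F$. Otherwise let $G\cap F$ consist of $p\leq2$ points, so that
$\rk(G)\geq p+1$. We have
\[
  x(G)\leq p(m+1)+m+3-|E\setminus(F\cup G)|.
\]
This bound suffices if $\rk(G)\geq p+2$. If $\rk(G)=p+1$, it suffices provided
that $|E\setminus(F\cup G)|\geq2-p$. That is trivial for $p=2$. For $p=1$ it
holds because $E$ is not covered by a line and three points, and for $p=0$
because $E$ is not covered by six points. This proves \eqref{eq:layer}.

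Let $M_F=M|F\oplus M/F$ and $X=X_F\times X_{E\setminus F}$. Let $N_F$ be the
line bundle on $X$ of the product of two polytopes: the base polytope of the
rank $2$ truncation of $M|F$, and twice the standard simplex on
$E\setminus F$. This product has dimension $\dim X$. By \eqref{eq:layer} and
Lemma~\ref{lem:brion}, the generating function of $Q_m(F)$ is
$\chi^T(X,\omega_X\,N_F\,L_{M_F}^{m+1})$.

Thus \eqref{eq:allm} holds after adding these terms to its right side. Bases
of $M_F$ are bases of $M$, so the argument following \eqref{eq:allm} still
applies. It shows that $(-1)^{n-1-|\lambda|}c_\lambda(M)$ equals the sum in
Theorem~\ref{thm:A} plus
\[
  \sum_{F\text{ a quadrilateral}}
  \chi\bigl(X_F\times X_{E\setminus F},\ \omega_X\,N_F\,\gamma_\lambda(M_F)\bigr).
\]
The former sum is non-negative by Proposition~\ref{prop:sum}. Each $M_F$ is
realizable over $\CC$, and a realization gives a morphism $X\to\Gr(4,n)$ that
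pulls $\gamma_\lambda$ back to $\gamma_\lambda(M_F)$. So the latter sum is
non-negative by Lemma~\ref{lem:KV}.
\end{proof}

\subsection{Round matroids}
For a loopless matroid $N$, let $\Gamma(N)$ be the Chow class given at $w$ by
\[
  \Gamma(N)_w=\frac1{1+t_{w(1)}}\prod_{j\in B_w(N)}t_j(1+t_j).
\]

\begin{lemma}\label{lem:omega}
If $N$ has a coloop, then $\int\Gamma(N)=0$. If $N$ is connected and has at
least two elements, then $\int\Gamma(N)=\omega(N^\perp)\geq0$.
\end{lemma}
\begin{proof}
If $j$ is a coloop, then $\Gamma(N)$ is $t_j$ times an equivariant class, so
it is zero non-equivariantly.

Let $N$ be connected of rank $k$ on $n'$ elements. The formula for $\omega$ in
\cite[Section~1]{EFL} reads
\[
  \omega(N^\perp)=(-1)^{n'-k-1}\chi\Bigl(\det\mathcal Q^\vee_{N^\perp}\cdot
  \sum_i(-1)^i{\textstyle\bigwedge^i}\mathcal Q^\vee_{N^\perp}\Bigr).
\]
Reversing $w$ and inverting the variables preserves \eqref{eq:chi} and turns
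$\mathcal Q^\vee_{N^\perp}$ into $\cS_N$. Serre duality now gives
$\omega(N^\perp)=\chi\bigl(\kappa\prod_{j\in B_w(N)}T_j(T_j-1)\bigr)$. This
equals $\int\Gamma(N)$ by \eqref{eq:exc}. The inequality is
\cite[Theorem~E]{BF24}; see also \cite[Corollary~1.2]{EFL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We pass to $N=M^\perp$, of rank $k=n-r$. Roundness of $M$ says that $N|S$ is
connected whenever $S$ is nonempty and $N|S$ has no coloops. The partition
$\lambda'$ has $k$ nonzero parts. Let $\mu$ be obtained from it by deleting
the first column. By \eqref{eq:G}, $\tG_{\lambda'}=x_1\cdots x_k\,\tG_\mu$. So
Proposition~\ref{prop:coefficient} and \eqref{eq:exc} give
\[
  (-1)^{n-1-|\lambda|}c_\lambda(M)=\int_{X_E}\Gamma(N)\,\tG_\mu(\cS_N^\vee).
\]
By the fan displacement rule \cite{FuSt}, it suffices to show that each of the
two factors has non-negative degree on every torus orbit closure in $X_E$.

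Such an orbit closure is a product $\prod_iX_{S_i\setminus S_{i-1}}$, for a
chain $\emptyset=S_0\subsetneq\dots\subsetneq S_\ell=E$. On it, $\cS_N$
restricts to the direct sum of the $\cS_{N_i}$, where $N_i=N|S_i/S_{i-1}$.
Since $\tG_\mu$ is Schur positive, the Littlewood--Richardson rule and
Theorem~\ref{thm:chow}(1) show that $\tG_\mu(\cS_N^\vee)$ has non-negative
degree there. The degree of $\Gamma(N)$ is
\[
  \int\Gamma(N_1)\cdot\prod_{i\geq2}\int
  c_{\rm top}(\cS^\vee_{N_i})\,c(\cS^\vee_{N_i}).
\]
The factors with $i\geq2$ are non-negative by Pieri's rule and
Theorem~\ref{thm:chow}(1). The matroid $N_1=N|S_1$ either has a coloop, or is
connected with at least two elements. So the first factor is non-negative by
Lemma~\ref{lem:omega}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng,
\emph{Tautological classes of matroids}, Invent. Math. 233 (2023), 951--1039.

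\bibitem{BF22} A.~Berget and A.~Fink,
\emph{Equivariant $K$-theory classes of matrix orbit closures},
Int. Math. Res. Not. (2022); arXiv:1904.10047.

\bibitem{BF24} A.~Berget and A.~Fink,
\emph{The external activity complex of a pair of matroids}, arXiv:2412.11759.

\bibitem{brion88} M.~Brion,
\emph{Points entiers dans les poly\`edres convexes},
Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 653--663.

\bibitem{brion} M.~Brion,
\emph{Positivity in the Grothendieck group of complex flag varieties},
J. Algebra 258 (2002), 137--159.

\bibitem{buch} A.~S. Buch,
\emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians},
Acta Math. 189 (2002), 37--78.

\bibitem{EFL} C.~Eur, A.~Fink and M.~Larson,
\emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem{EL} C.~Eur and M.~Larson,
\emph{$K$-theoretic positivity for matroids}, arXiv:2311.11996.

\bibitem{FSS} A.~Fink, K.~Shaw and D.~E. Speyer,
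\emph{The omega invariant of a matroid}, arXiv:2411.19521.

\bibitem{FS} A.~Fink and D.~E. Speyer,
\emph{$K$-classes for matroids and equivariant localization},
Duke Math. J. 161 (2012), 2699--2723.

\bibitem{FuSt} W.~Fulton and B.~Sturmfels,
\emph{Intersection theory on toric varieties}, Topology 36 (1997), 335--353.

\bibitem{IN} T.~Ikeda and H.~Naruse,
\emph{$K$-theoretic analogues of factorial Schur $P$- and $Q$-functions},
Adv. Math. 243 (2013), 22--66.

\bibitem{LP} M.~Larson and E.~Partida,
\emph{Hodge theory for combinatorial projective bundles}, arXiv:2604.21925.

\bibitem{LS} M.~Larson and A.~Stapledon,
\emph{Positivity properties of Schur classes}, arXiv:2609.13025.

\bibitem{lenart} C.~Lenart,
\emph{Combinatorial aspects of the $K$-theory of Grassmannians},
Ann. Comb. 4 (2000), 67--82.

\bibitem{li} E.~Li,
\emph{Schubert positivity for filtered bundles}, arXiv:2611.31862.

\bibitem{manivel} L.~Manivel,
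\emph{Symmetric functions, Schubert polynomials and degeneracy loci},
SMF/AMS Texts and Monographs 6, 2001.

\bibitem{postnikov} A.~Postnikov,
\emph{Permutohedra, associahedra, and beyond},
Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{speyer} D.~E. Speyer,
\emph{A matroid invariant via the $K$-theory of the Grassmannian},
Adv. Math. 221 (2009), 882--913.

\bibitem{wang} Y.~Wang,
\emph{Positivity of the $g$-polynomial}, arXiv:2612.50611.

\bibitem{white} N.~L. White,
\emph{The basis monomial ring of a matroid}, Adv. Math. 24 (1977), 292--297.

\end{thebibliography}
\end{document}
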